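\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\dg}[1]{\llbracket #1\rrbracket}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
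\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The $L_\infty$-deformation complex of diagrams of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gerstenhaber--Schack complex of a diagram of algebras, of any shape and over any colored PROP, is shown to carry an $L_\infty$-structure that controls the deformations of the diagram. The structure comes from a free differential graded PROP assembled from resolutions of the PROP and of the shape. We describe its homology in terms of labeled graphs.

For every operad this PROP resolves the operad of diagrams, which proves a conjecture of Markl in the form given to it by Doubek. It is also a resolution for bialgebras and for Lie bialgebras. The original, stronger form of the conjecture fails for Lie algebras whenever the shape is not a free category. For general PROPs the conjecture fails already for a single morphism.
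\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs an $L_\infty$-structure on the Gerstenhaber--Schack complex of a diagram $T$ of algebras (Theorem~\ref{thm:main}). The shape of $T$ is any small category $\calD$, and the algebras are algebras over any colored PROP $\sfP$ in characteristic $0$. The operation $l_1$ is the Gerstenhaber--Schack differential, the higher operations are given by formulas independent of $\calD$ and $T$, and the resulting $L_\infty$-algebra controls the deformations of $T$.

Fr\'egier, Markl and Yau \cite[Theorem 4.2]{FMY} obtained an $L_\infty$-structure from a minimal or cofibrant model of a colored PROP; see also \cite{MeV}. To apply their theorem to diagrams, one needs a model of the PROP $\sfP_\calD$ of $\calD$-diagrams of $\sfP$-algebras. They worked out a morphism of associative algebras, a morphism of Lie algebras, and an isomorphism of vector spaces. For associative algebras, $L_\infty$-structures are now known for all shapes \cite{DL,Haw,DHL}, and there is a minimal model for prestacks \cite{Her}.

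For a general operad $\sfP$, the form of the required model is the subject of a conjecture of Markl \cite[Conjecture 31]{Mar02}. Let $X$ generate the minimal model of $\sfP$, and let $Q$ generate a free resolution of $\calD$. The conjecture predicts a resolution of $\sfP_\calD$ generated by $Q$ and by elements $x_a$ and $x_f$, where $x\in X$, $a$ is an object and $f\in Q$. The boundary $\pa x_f$ should be an explicit \emph{principal part} plus a \emph{tail}. For $x$ of arity $n$, there are two versions of the condition on the tail.
\begin{itemize}
\item[(M)] It lies in the ideal generated by the $x'_{f'}$ with $x'$ of arity less than $n$. This is Markl's condition.
\item[(D)] It involves only $Q$ and copies of generators of arity less than $n$, and lies in the ideal generated by these $x'_{f'}$ together with the elements of $Q$ of positive degree. This is Doubek's weakening of (M).
\end{itemize}
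Markl proved the case of a single morphism \cite[Theorem 7]{Mar02}. Doubek \cite{Dou2} proved version (D) for Koszul operads whose generating operations have a single arity and a single degree. He also conjectured that the bar-cobar resolution of $\calD$ leads to the Gerstenhaber--Schack complex; for associative algebras he had identified the cohomology groups in \cite{Dou1}.

We settle these questions. Version (D) holds for every operad and every shape (Corollary~\ref{cor:markl}), and the bar-cobar resolution does give the Gerstenhaber--Schack complex (Theorem~\ref{thm:main}). Version (M) holds for free categories, and fails for the Lie operad over every other category (Theorem~\ref{thm:lie}).

Here is an outline of the method. Let $\sfM$ be a free resolution of the PROP $\sfP$. The labelings of a graph $G$ by objects and morphisms of $\calD$ form a category $L(G)$. The chains on these categories assemble into a differential graded PROP $\sfM\an{\calD}$, which plays the role of a derived Boardman--Vogt tensor product \cite{BV} of $\sfP$ and $\calD$. It is large, but its differential is explicit. We construct a differential on the small PROP $\sfR$ predicted by Markl together with a quasi-isomorphism $\sfR\to\sfM\an{\calD}$ (Theorem~\ref{thm:model}). The principal part and the idea of finding the tails inductively come from \cite{Mar02,Dou2}. The use of $\sfM\an{\calD}$ as the target is what removes the hypotheses on $\sfP$.

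When $\sfP$ is an operad, each component of $L(G)$ is contractible, so $\sfR$ resolves $\sfP_\calD$. It also does so for bialgebras and Lie bialgebras (Corollary~\ref{cor:bialg}). For other PROPs, $\sfR$ can have higher homology even if $\calD$ is a single arrow (Theorem~\ref{thm:prop}). This does not affect Theorem~\ref{thm:main}. The higher brackets are determined by a recursion, and we do not give closed formulas for them.

\section{Preliminaries on diagrams and resolutions}
\label{sec:prelim}

In this section we fix notation and describe the resolutions of PROPs and of categories that will be used. The ground field $\bk$ has characteristic $0$. Complexes are $\mathbb Z$-graded, differentials have degree $-1$, and the Koszul sign rule is in force.

\subsection{PROPs and diagrams}
PROPs are differential graded (dg) and colored by a set $\frakC$, which we mostly suppress. An operation of biarity $(m,n)$ has $m\geq0$ outputs and $n\geq0$ inputs. An operad is identified with the PROP that it generates.

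A \emph{graph} is directed, has no directed cycles, and has numbered input and output legs. It may be disconnected, and it may contain edges that meet no vertex. Legs count as edges. The free PROP on a $\Sigma$-bimodule $X$ is
\[
\sfF(X)=\bigoplus_G X(G)_{\Aut G},
\]
where $G$ runs over isomorphism classes of graphs and $X(G)$ is the space of decorations of the vertices of $G$ by $X$.

Let $\calD$ be a small category with object set $V$. We write $\calD(b,a)$ for the set of morphisms $a\to b$, and $\bk\calD$ for the linearization of $\calD$. The $\frakC\times V$-colored PROP $\sfP_\calD$ is generated by copies $\sfP_a$ of $\sfP$ for $a\in V$ and by a copy of $\bk\calD$ for each color, subject to
\begin{equation}\label{eq:rel}
g^{\ot m}x_a=x_b\,g^{\ot n}\qquad (g\in\calD(b,a),\ x\in\sfP(m,n)).
\end{equation}
Its algebras are the $\calD$-diagrams of $\sfP$-algebras.

A $p$-simplex of $\calD$ is a chain $\sigma=(a_0\xleftarrow{g_1}a_1\leftarrow\cdots\xleftarrow{g_p}a_p)$, that is, a functor from $[p]=(0\leftarrow1\leftarrow\cdots\leftarrow p)$ to $\calD$. The identity of $[p]$ is denoted by $\iota_p$. We write $C(-)$ for the normalized chains of a simplicial set or of the nerve of a category.

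\subsection{Triangular resolutions}
A dg PROP $\sfM=(\sfF(X),\pa)$ is \emph{triangular} if $X=\bigoplus_{r\geq0}X^r$ and $\pa X^r\subseteq\sfF(X^{<r})$. Every PROP $\sfP$ has a triangular resolution $\sfM\to\sfP$, obtained by adjoining generators in countably many steps. If $X$ is non-negatively graded, one can take $r$ to be the degree. For a minimal model of an operad with $X(0)=X(1)=0$, one can take $r$ to be the arity.

The \emph{height} of a decorated graph is the list of the indices $r$ of its vertices, in non-increasing order. Heights are well-ordered lexicographically. Replacing an entry by finitely many smaller ones lowers the height.

\begin{lemma}\label{lem:filt}
Let $Z=\bigoplus_\alpha Z_\alpha$ be a complex, with $\alpha$ in a well-ordered set. Suppose its differential is $D_0+D'$, where $D_0$ preserves $\alpha$ and $D'$ lowers it. If $H_i(Z,D_0)=0$, then $H_i(Z,D_0+D')=0$.
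\end{lemma}

\begin{proof}
The top component of a cycle is a $D_0$-cycle. Subtracting a boundary therefore lowers the top index, and this process terminates.
\end{proof}

\subsection{Resolutions of categories}\label{sub:cat}
A \emph{free resolution} of $\calD$ is a dg category $\sfE$ with object set $V$, freely generated by a non-negatively graded linear quiver $Q$, together with a quasi-isomorphism $\varepsilon\colon\sfE\to\bk\calD$ that is the identity on objects.

Following \cite{Mar02,Dou2}, we choose \emph{diagonals}. These are dg functors
\[
\dg{-}_n\colon\sfE(b,a)\to\bigl(\sfE(b,a)^{\ot n}\bigr)^{\Sigma_n},\qquad n\geq0,
\]
that lift $g\mapsto g^{\ot n}$, with $\dg{-}_1$ the identity. They exist because $\sfE$ is free and $\varepsilon^{\ot n}$ is a surjective quasi-isomorphism on invariants. No compatibility between different $n$ is required.

Let $Y=\bk V\oplus{\uparrow}Q$. It is spanned by symbols $\an a$ of degree $0$ for $a\in V$, and $\an f$ of degree $|f|+1$ for $f\in Q$. Let $K$ be the free $\sfE$-bimodule on $Y$. Extend $f\mapsto\an f$ to $\sfE$ by the rule $\an{ee'}=\an e e'+(-1)^{|e|}e\an{e'}$, and put
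\[
d\an a=0,\qquad d\an f=f\an a-\an b f-\an{\pa f}\qquad(f\colon a\to b).
\]
Then $K$ is the cone of the injection $\sfE\ot Q\ot\sfE\to\sfE\ot\sfE$ (tensor products over $V$), whose cokernel is $\sfE$. So $K$ resolves $\sfE$. Filtering by the degree in $Y$ shows that $\overline K=\bk\calD\ot_\sfE K\ot_\sfE\bk\calD$ is a free bimodule resolution of $\bk\calD$.

Let $B$ be the normalized two-sided bar resolution of $\bk\calD$. Thus $B(b,a)$ is the complex of chains on the category of factorizations $a\to c\to b$. Choose a map of resolutions $j\colon K\to B$ that sends $\an a$ to the trivial factorization of $1_a$. It induces a homotopy equivalence of bimodules $\overline K\to B$.

\begin{example}\label{ex:bar}
The \emph{bar-cobar resolution} has a generator $[\sigma]=[g_1|\cdots|g_p]$ of degree $p-1$ for each nondegenerate simplex of dimension $p\geq1$, and
\begin{equation}\label{eq:cobar}
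\pa[\sigma]=\sum_{i=1}^{p-1}(-1)^i\bigl([g_1|\cdots|g_i][g_{i+1}|\cdots|g_p]-[d_i\sigma]\bigr).
\end{equation}
Here $[1_a]=1_a$, and $[\sigma]=0$ for degenerate $\sigma$ of dimension at least $2$. To see that this is a resolution, filter by the number of letters $g_i$; the graded pieces with two or more letters are acyclic. In this case $Y$ has a basis $\an\sigma$ indexed by all nondegenerate simplices, and $\overline K=B$. We take $j$ to be the projection. All these objects are functorial in $\calD$.
\end{example}

\section{The PROP of labeled graphs}
\label{sec:labeled}

In this section we define the dg PROP $\sfM\an\calD$ and compare its building blocks with smaller complexes. Throughout, $\sfM=(\sfF(X),\pa)$ is triangular.

\subsection{Labelings}
Let $G$ be a graph with an object of $\calD$ attached to each free end of a leg. A \emph{labeling} $\lambda$ assigns an object $\lambda(v)$ to each vertex and a morphism $\lambda(e)\colon\lambda(v)\to\lambda(w)$ to each edge $e\colon v\to w$, where $v$ and $w$ may be free ends. A morphism $\lambda\to\lambda'$ is a family $\eta_v\colon\lambda(v)\to\lambda'(v)$ such that $\eta_w\lambda(e)=\lambda'(e)\eta_v$, with $\eta$ the identity at the free ends. This defines a category $L(G)$.

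If $G'$ is obtained by substituting graphs for vertices of $G$, there is a functor $L(G)\to L(G')$. New vertices inherit the label of the vertex they replace, new edges are labeled by identities, and concatenated edges by composites.

\begin{definition}
The $\frakC\times V$-colored PROP $\sfM\an\calD$ is
\[
\sfM\an\calD=\bigoplus_G\bigl(C(L(G))\ot X(G)\bigr)_{\Aut G}.
\]
Compositions are given by the shuffle product of chains followed by gluing of labeled graphs. The differential is $d\ot1+1\ot\pa$, where $1\ot\pa$ carries chains along the substitution functors.
\end{definition}

To verify the axioms, let $\calD^{[q]}$ be the functor category. Form the coproduct of the PROPs $\sfM_s$, for $s$ an object of $\calD^{[q]}$, and of a copy of $\bk\calD^{[q]}$ for each color. Restrict it to the colors given by constant functors. The result is spanned by decorated graphs with a $q$-simplex of $L(G)$, and as $q$ varies it is a simplicial dg PROP. Its normalization is $\sfM\an\calD$. This is a dg PROP because the shuffle product is associative and symmetric.

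Any morphism of $L(G)$ is a composite of morphisms that change one vertex at a time, starting from the outputs. Such a morphism is an instance of \eqref{eq:rel}. Hence
\begin{equation}\label{eq:strict}
\sfM_\calD=\bigoplus_G\bigl(H_0(L(G))\ot X(G)\bigr)_{\Aut G},
\end{equation}
and there is a projection $\sfM\an\calD\to\sfM_\calD$. If $X$ is non-negatively graded, it follows that
\begin{equation}\label{eq:H0}
H_0(\sfM\an\calD)=H_0(\sfM_\calD)=(H_0\sfM)_\calD .
\end{equation}

\subsection{The diagonal bimodule}
Let $\sfS$ be a $\frakC\times V$-colored PROP that receives a copy of $\sfE$ for each color in $\frakC$. Let $\sfS^\Delta(b,a)$ be the $\Sigma$-bimodule of operations whose inputs all lie over $a$ and whose outputs all lie over $b$. In biarity $(m,n)$, the formula $e\cdot s\cdot e'=\dg e_m\,s\,\dg{e'}_n$ makes $\sfS^\Delta$ a dg $\sfE$-bimodule. From now on, a \emph{bimodule map} is required to commute with this action and with the symmetric groups, and to preserve the colors in $\frakC$.

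A factorization $a\to c\to b$ labels any graph, by placing all vertices at $c$ and identities on the internal edges. This is compatible with substitution, so it gives a chain map $B\ot\sfM\to\sfM\an\calD^\Delta$. Composing with $j$, we get a chain map of bimodules
\[
\chi\colon K\ot\sfM\to\sfM\an\calD^\Delta .
\]

\subsection{A smaller complex}
Let $G$ be a graph with labeled ends. Give each vertex $v$ an input object $a_v$ and an output object $b_v$. Let $W$ be the tensor product of the complexes $\sfE(a_w,b_v)$ over the edges $v\to w$, where the given objects are used at free ends. Through the diagonals, $\sfE$ acts on the edges leaving each vertex and on the edges entering it. Define
\[
R(G)=\Bigl(\bigotimes_v K(b_v,a_v)\Bigr)\ot_\sfE W,
\]
the tensor product being taken in all the variables $a_v,b_v$. Thus $R(G)$ is spanned by decorations of the vertices of $G$ by $Y$ and of its edges by $\sfE$.

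Let $S(G)$ be the following multisimplicial set, with one direction for each vertex. A multisimplex consists of a simplex $\lambda^0(v)\leftarrow\cdots\leftarrow\lambda^{q_v}(v)$ for each vertex, and a morphism $\lambda^0(v)\to\lambda^{q_w}(w)$ for each edge $v\to w$. Its normalized total complex $C(S(G))$ is obtained from the formula for $R(G)$ by replacing $K$ with $B$ and $\sfE$ with $\bk\calD$.

If all $q_v$ are equal, composition gives morphisms $\lambda^i(v)\to\lambda^i(w)$, and hence a simplex of $L(G)$. This defines a simplicial map $\rho$ from the diagonal of $S(G)$ to the nerve of $L(G)$. With $\nabla$ the shuffle map, let $\varphi_G$ be the composite
\[
R(G)\xrightarrow{\ j,\,\varepsilon\ }C(S(G))\xrightarrow{\ \rho\nabla\ }C(L(G)).
\]

\begin{proposition}\label{prop:key}
For every graph $G$, the map $\varphi_G$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Filtering by the degree in $Y$ shows that applying $\varepsilon$ to the edges is a quasi-isomorphism. This step replaces $K$ by $\overline K$, which is homotopy equivalent to $B$ as a bimodule. So the first arrow is a quasi-isomorphism.

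We construct a homotopy inverse to $\rho\nabla$. Let $J_q$ be the poset of functions $t$ from the vertices of $G$ to $\{0,\dots,q\}$ such that $t(w)\leq t(v)$ for each internal edge $v\to w$. Let $S_q$ be the multisimplicial set of families $(\alpha_v)$ of simplices of $\Delta^q$ such that $\max\alpha_w\leq\min\alpha_v$ for each such edge.

A simplex $\sigma=(\lambda^0\leftarrow\cdots\leftarrow\lambda^q)$ of $L(G)$ induces a functor $J_q\to L(G)$. It sends $t$ to the labeling with $\lambda^{t(v)}(v)$ at $v$ and the composites $\lambda^{t(v)}(v)\to\lambda^{t(w)}(v)\to\lambda^{t(w)}(w)$ on the edges. In the same way $\sigma$ induces a map $S_q\to S(G)$. Both maps are natural in $[q]$. They intertwine $\rho$ with the evident map from the diagonal of $S_q$ to the nerve of $J_q$.

Since $G$ has no directed cycles, we can order its vertices so that each edge goes from a later vertex to an earlier one. With this order, the iterated Alexander--Whitney diagonal of $\Delta^q$ takes values in $C(S_q)$. Pushing the diagonal of $\iota_q$ forward along $\sigma$ defines a chain map $A\colon C(L(G))\to C(S(G))$. The composite $A\rho$ is the Alexander--Whitney map of $S(G)$, so $A\rho\nabla$ is the identity on normalized chains.

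Both $\rho\nabla A(\sigma)$ and $\sigma$ are images of chains on $J_q$ that do not depend on $\sigma$; for the latter, take the simplex of constant functions. These chains define two chain maps $C(\Delta^q)\to C(J_q)$, natural in $[q]$ and equal in degree $0$. The poset $J_q$ has a least element, so the two maps are naturally homotopic by acyclic models. Hence $\rho\nabla A$ is homotopic to the identity.
\end{proof}

\section{Resolutions of diagram PROPs}
\label{sec:model}

We now construct the small model. Let $\sfR$ be the free $\frakC\times V$-colored graded PROP generated by $Y\ot X$ and by a copy of $Q$ for each color. The generator $y\ot x$ is written $x_y$. Its inputs lie over the source of $y$ and its outputs over the target of $y$. We abbreviate $x_{\an a}$ and $x_{\an f}$ to $x_a$ and $x_f$. The assignment $y\ot x\mapsto x_y$ extends to a bimodule map $K\ot X\to\sfR^\Delta$, written $\kappa\ot x\mapsto x_\kappa$.

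The \emph{inner degree} of a monomial of $\sfR$ or $\sfM\an\calD$ is the sum of the degrees of the elements of $X$ that occur in it. Its \emph{weight} is its degree minus its inner degree. Thus $x_y$ has weight $|y|$, and $f\in Q$ has weight $|f|$. We write $\sfR_{<r}$ for the sub-PROP generated by $Q$ and $Y\ot X^{<r}$.

\begin{theorem}\label{thm:model}
Let $\sfM=(\sfF(X),\pa)$ be a triangular colored PROP, and let $\sfE$ be a free resolution of a small category $\calD$, with any choice of diagonals. There are a differential $\pa$ on $\sfR$ and a quasi-isomorphism $\varphi\colon\sfR\to\sfM\an\calD$ with the following properties.
\begin{enumerate}
\item On $Q$ the differential is that of $\sfE$, and $\pa x_a=(\pa x)_a$.
\item For $x\in X^r(m,n)$ and $f\colon a\to b$ in $Q$,
\begin{equation}\label{eq:diff}
\pa x_f=\dg f_m\,x_a-(-1)^{|x||f|}x_b\,\dg f_n-x_{\an{\pa f}}+\omega(\an f\ot x).
\end{equation}
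The tail $\omega(\an f\ot x)$ lies in $\sfR_{<r}$, and all its monomials have weight at least $|f|+1$.
\item The composite $\sfR\to\sfM\an\calD\to\sfM_\calD$ sends $x_a$ to $x_a$, $f$ to $\varepsilon(f)$, and $x_f$ to $0$.
\end{enumerate}
\end{theorem}

The first three terms of \eqref{eq:diff} form the principal part. For operads it is the one in \cite{Mar02,Dou2}, up to sign conventions.

\begin{corollary}\label{cor:markl}
Let $\sfP$ be any colored dg operad, and let $\sfM\to\sfP$ be a triangular resolution by an operad. Then $\sfR$ is an operad and $\sfR\to\sfP_\calD$ is a quasi-isomorphism. If $\sfM$ is a minimal model with $X(0)=X(1)=0$, the tails can be chosen to satisfy \textup{(D)}. If moreover $\calD$ is free and $\sfE=\bk\calD$, they satisfy \textup{(M)}.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Write $\sfL=\sfM\an\calD$, and let $\sfL_{<r}$ be the part spanned by graphs decorated by $X^{<r}$. We put $\varphi(f)=\varepsilon(f)$ and look for $\pa$ and $\varphi$ of the form
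\begin{equation}\label{eq:form}
\pa x_\kappa=x_{d\kappa}+\omega(\kappa\ot x),\qquad
\varphi(x_\kappa)=\chi(\kappa\ot x)+h(\kappa\ot x).
\end{equation}
Here $\omega$ and $h$ are bimodule maps of degrees $-1$ and $0$. For $x\in X^r$, their values are required to lie in $\sfR^\Delta_{<r}$ and $\sfL^\Delta_{<r}$ and to have inner degree less than $|x|$. Suppose that they have been constructed on $K\ot X^{<r}$, so that $\varphi\colon\sfR_{<r}\to\sfL_{<r}$ is a morphism of dg PROPs.

\emph{Step 1: acyclicity.} Consider the shifted cone
\[
Z=\sfR_{<r}\oplus{\downarrow}\sfL_{<r},\qquad D(s,s')=(\pa s,\ \varphi s-\pa s').
\]
The differential does not increase the inner degree. We claim that for each $q$ the subcomplex $Z^{\leq q}$ of inner degree at most $q$ is acyclic.

Erasing the vertices decorated by $Q$ identifies $\sfR$ with $\bigoplus_G(R(G)\ot X(G))_{\Aut G}$. The terms of $D$ that involve $\omega$, $h$ or the differential of $\sfM$ lower the height. The remaining part $D_0$ preserves both the height and the inner degree. It is the differential of the cone of $\bigoplus_G(\varphi_G\ot1)_{\Aut G}$, since composition in $\sfL$ is the shuffle product followed by gluing. By Proposition~\ref{prop:key}, and because coinvariants of finite groups are exact, $D_0$ is acyclic in each inner degree. Lemma~\ref{lem:filt} proves the claim.

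\emph{Step 2: extension to $X^r$.} For $x\in X^r$, the conditions $\pa^2x_\kappa=0$ and $\varphi\pa x_\kappa=\pa\varphi x_\kappa$ read
\begin{align}
\pa\omega(\kappa\ot x)&=-\omega(d\kappa\ot x),\label{eq:one}\\
\varphi\omega(\kappa\ot x)-\pa h(\kappa\ot x)&=(-1)^{|\kappa|}\chi(\kappa\ot\pa x)-h(d\kappa\ot x).\label{eq:two}
\end{align}
If they hold for some elements of $Y$, they hold on the sub-bimodule that these generate. We solve them for $\kappa=y\in Y$ by induction on $|y|$. For $y=\an a$, take $\omega(y\ot x)=(\pa x)_a$ and $h(y\ot x)=0$.

Let $y=\an f$ for a basis element $f$ of $Q$. The element $dy$ involves only generators of $K$ of lower degree. So the right-hand sides of \eqref{eq:one} and \eqref{eq:two} are already defined, and together they form an element $\zeta(x)\in Z^{\leq|x|-1}$. It is a cycle. Indeed, the first component of $D\zeta(x)$ vanishes by \eqref{eq:one} for $\kappa=dy$. The second component is
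\[
-\varphi\omega(dy\ot x)+\pa h(dy\ot x)-(-1)^{|y|}\chi(dy\ot\pa x),
\]
which vanishes by \eqref{eq:two} for $\kappa=dy$.

By Step 1, $\zeta(x)$ has a primitive in $Z^{\leq|x|-1}$ with the same colors. By averaging, we can choose it linearly and equivariantly in $x$. Define $(\omega(y\ot x),h(y\ot x))$ to be this primitive. Then \eqref{eq:one} and \eqref{eq:two} hold, and the induction is complete.

By Step 1, $\varphi$ is a quasi-isomorphism on each $\sfR_{<r}$, and hence on their union. Formula \eqref{eq:diff} is \eqref{eq:form} for $\kappa=\an f$. The bound on the inner degree says that
\begin{equation}\label{eq:weights}
\omega(y\ot x)\text{ has weight}\geq|y|,\qquad h(y\ot x)\text{ has weight}\geq|y|+1.
\end{equation}
This proves (2). It also proves (3), since $\sfL\to\sfM_\calD$ kills everything of positive weight.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:markl}]
Each generator of $\sfR$ has one output, so its boundary is a sum of rooted trees. Thus $\sfR$ is an operad.

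Let $G$ be a forest of rooted trees and $\lambda$ a labeling of $G$. Move each vertex to the object at the root of its tree, along the composite of the edge labels. This gives a retraction of $L(G)$ onto a discrete subcategory, with a natural transformation from the identity. So $L(G)$ has homology only in degree $0$. By \eqref{eq:strict} and Lemma~\ref{lem:filt}, the map $\sfM\an\calD\to\sfM_\calD$ is a quasi-isomorphism. So is $\sfM_\calD\to\sfP_\calD$, because
\[
\sfP_\calD(b;a_1,\dots,a_n)=\sfP(n)\ot\bk\calD(b,a_1)\ot\cdots\ot\bk\calD(b,a_n),
\]
and likewise for $\sfM$.

For a minimal model, let $r$ be the arity. Each monomial of a tail has positive weight. It therefore contains some $x'_{f'}$ of smaller arity, or an element of $Q$ of positive degree. This is (D). If $Q$ is concentrated in degree $0$, it implies (M).
\end{proof}

\section{$L_\infty$-structure on the Gerstenhaber--Schack complex}
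\label{sec:GS}

In this section $\sfP$ is any colored PROP with a triangular resolution $\sfM=(\sfF(X),\pa)$. As in \cite{FMY}, algebras are graded vector spaces with zero differential. We fix a $\calD$-diagram $T$ of $\sfP$-algebras, define its Gerstenhaber--Schack complex, and identify that complex with a complex of derivations.

\subsection{Background}\label{sub:back}
Let $(\sfF(\Xi),\pa)$ be a dg PROP and $\beta\colon(\sfF(\Xi),\pa)\to\End_T$ an algebra over it. We use the $L_\infty$-structure of \cite[Theorem 4.2 and Section 4.4]{FMY} on
\[
\Der(\sfF(\Xi),\End_T)=\Hom_\Sigma(\Xi,\End_T),
\]
where a derivation of degree $t$ is a cochain of degree $1-t$. Its differential is $l_1\theta=\theta\pa$. The value $l_k(\theta_1,\dots,\theta_k)(\xi)$ is a signed sum over the monomials of $\pa\xi$ and over $k$-tuples of their distinct vertices. One applies $\theta_i$ at the $i$th chosen vertex and $\beta$ elsewhere.

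These operations are the Taylor coefficients at $\beta$ of the vector field on $\Hom_\Sigma(\Xi,\End_T)$ defined by $\pa$. So the $L_\infty$-axioms use only $\pa^2=0$ and $\beta\pa=0$. A cochain $\kappa$ of degree $1$ solves the master equation if and only if $\beta+\kappa$ is again an algebra structure.

To account for automorphisms we use Merkulov's plus construction \cite{Mer}. Adjoin a unary generator $u$ of degree $-1$ for each color, and put
\[
\pa^+u=uu,\qquad\pa^+\xi=\pa\xi+u\cdot\xi-(-1)^{|\xi|}\xi\cdot u\qquad(\xi\in\Xi).
\]
Here $u\cdot\xi$ and $\xi\cdot u$ are the sums of the composites of $u$ with one output, respectively one input, of $\xi$. Then $(\pa^+)^2=0$, and $\beta$ extends by $\beta(u)=0$. We denote the enlarged generators and PROPs by $X^+$, $\sfM^+$ and $\sfR^+$.

\subsection{The Gerstenhaber--Schack complex}
For objects $a,b$, let $\End_{a,b}$ be the $\Sigma$-bimodule with components $\Hom(T(a)^{\ot n},T(b)^{\ot m})$. Given $g\colon a\to b$, a map $\theta\colon X^+\to\End_{a,b}$ extends to a derivation $\widehat\theta$ on $\sfM^+$ as follows.

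Take a decorated graph $\Gamma$ and a vertex $v$. Apply $\theta$ at $v$, use the operations of $T(b)$ at the vertices that can be reached from $v$, and use those of $T(a)$ at all others. Insert $T(g)$ on each edge that passes from $a$ to $b$, the input ends being over $a$ and the output ends over $b$. Call the result $\theta(\Gamma,v)$, and let $\widehat\theta(\Gamma)=\sum_v\theta(\Gamma,v)$, with Koszul signs.

A cochain $\theta\in C^k_{GS}(T;T)$ is a family of maps
\[
\theta_\sigma\in\Hom_\Sigma(X^+,\End_{a_p,a_0})\quad\text{of degree }p+1-k,
\]
indexed by the simplices $\sigma=(a_0\xleftarrow{g_1}\cdots\xleftarrow{g_p}a_p)$ with $p\geq0$, and zero for degenerate $\sigma$. In biarity $(m,n)$ its coboundary is
\begin{equation}\label{eq:GS}
(\delta_{GS}\theta)_\sigma=T(g_1)^{\ot m}\theta_{d_0\sigma}+\sum_{i=1}^{p-1}(-1)^i\theta_{d_i\sigma}+(-1)^p\theta_{d_p\sigma}T(g_p)^{\ot n}+(-1)^p\,\widehat{\theta_\sigma}\,\pa^+ .
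\end{equation}
The extension in the last term is taken along $g_1\cdots g_p$. For $p=0$, only that term is present.

For the minimal model of the associative operad, this is, up to signs and a shift of degree, the normalized complex of Gerstenhaber and Schack \cite{GS} built from Hochschild cochains with at least one argument. For Lie algebras it is built in the same way from Chevalley--Eilenberg cochains.

\begin{theorem}\label{thm:main}
For every colored PROP $\sfP$, every small category $\calD$ and every $\calD$-diagram $T$ of $\sfP$-algebras, there is an $L_\infty$-structure $(l_1,l_2,\dots)$ on $C^*_{GS}(T;T)$ with the following properties.
\begin{enumerate}
\item The operation $l_1$ equals $\delta_{GS}$.
\item The value of $l_k(\theta_1,\dots,\theta_k)$ on a $p$-simplex is given by a formula in the values of the $\theta_i$ on its faces and in the structure maps of $T$. The formula depends only on $\sfM$, $k$ and $p$. In particular, restriction along any functor $\calD'\to\calD$ is a strict $L_\infty$-morphism.
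\item Suppose that $\sfP$ and $T$ are concentrated in degree $0$ and that $X$ is non-negatively graded. Let $A=\bk\oplus\mathfrak m$ be a local Artin algebra. Then the solutions of the master equation in $C^1_{GS}(T;T)\ot\mathfrak m$ are the deformations of the diagram $T$ over $A$. Two solutions are gauge equivalent if and only if the deformations are isomorphic by an isomorphism that reduces to the identity.
\end{enumerate}
\end{theorem}

In particular, $H^*_{GS}(T;T)$ is a graded Lie algebra. The proof will show that the cochains with $\theta_a(u)=0$ for all objects $a$ form the $L_\infty$-algebra $\Der(\sfR,\End_T)$. Whenever $\sfR$ resolves $\sfP_\calD$, this is the deformation complex of \cite{FMY}.

For the rest of this section, $\sfE$ is the bar-cobar resolution of Example~\ref{ex:bar}, and we write $x_\sigma$ for $x_{\an\sigma}$. We need two lemmas.

\begin{lemma}\label{lem:natural}
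The diagonals and the maps $\omega$ and $h$ of \eqref{eq:form} can be chosen naturally with respect to all functors between small categories, with $\dg{[g]}_n=[g]^{\ot n}$.
\end{lemma}

\begin{proof}
We begin with a general observation. Let $Z_\calD(b,-)$ be acyclic right dg $\sfE$-modules depending naturally on $(\calD,b)$, and put $Z^p=Z_{[p]}(0,p)$. The codegeneracies give chain maps $s^i\colon Z^p\to Z^{p-1}$ for $0\leq i<p$. We claim that $\bigcap_i\ker s^i$ is acyclic.

For $0<i<p$, let $\delta^i\colon Z^{p-1}\to Z^p$ be induced by the $i$th coface. Let $\delta^p$ be the last coface followed by right multiplication by the generator $[\,p-1\leftarrow p\,]$. Since $[1_a]=1_a$, we have $s^i\delta^{i+1}=1$, and $s^i\delta^{k+1}=\delta^ks^i$ for $i<k$. Also $s^is^k=s^{k-1}s^i$ for $i<k$. It follows that
\[
(1-\delta^ps^{p-1})\cdots(1-\delta^2s^1)(1-\delta^1s^0)
\]
is a chain retraction of $Z^p$ onto $\bigcap_i\ker s^i$. This proves the claim.

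Each remaining choice is the choice of a primitive of a cycle, and we make it by induction on $p$. For $\dg{[\sigma]}_n$ with $n,p\geq2$, the cycle is $\dg{\pa[\sigma]}_n$, and $Z$ is the kernel of $\varepsilon^{\ot n}$ on invariants, with $[g]$ acting as $[g]^{\ot n}$. For $\omega$ and $h$, the cycle is $\zeta(x)$, and $Z$ is the diagonal part of $Z^{\leq|x|-1}$.

Consider first $\sigma=\iota_p$. The earlier choices are natural, and each $s^i$ kills $\an{\iota_p}$, as well as $[\iota_p]$ when $p\geq2$. So the cycle lies in $\bigcap_i\ker s^i$, and we choose an equivariant primitive there. For a general simplex $\sigma\colon[p]\to\calD$, take the image of this primitive under $\sigma$. It satisfies the required equation and vanishes if $\sigma$ is degenerate. The choices are therefore natural.
\end{proof}

Fix such natural choices. Let $\beta\colon\sfR\to\sfP_\calD\to\End_T$ be the structure given by $T$. By Theorem~\ref{thm:model}(3), $\beta$ vanishes on generators of positive weight. So a derivation $\theta\colon\sfR\to\End_T$ vanishes on each monomial that contains two such generators. Put $u_\sigma=(-1)^p[\sigma]$ for a $p$-simplex with $p\geq1$, and define
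\[
\theta_\sigma(x)=\theta(x_\sigma),\qquad\theta_\sigma(u)=\theta(u_\sigma).
\]

\begin{lemma}\label{lem:linear}
Let $\sigma$ be a $p$-simplex with $p\geq1$, and let $g=g_1\cdots g_p$. Then
\begin{align}
\theta\bigl(\dg{[\sigma]}_n\bigr)&=\sum_{i=1}^nT(g)^{\ot i-1}\ot\theta([\sigma])\ot T(g)^{\ot n-i},\label{eq:lin1}\\
\theta\bigl(\omega(\an\sigma\ot x)\bigr)&=(-1)^p\,\widehat{\theta_\sigma}(\pa x).\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
By naturality we may assume that $\calD=[p]$ and $\sigma=\iota_p$.

Formula \eqref{eq:lin1} is clear for $p=1$ and for $n=0$. Let $p\geq2$ and $n\geq1$. The monomials of $\dg{[\iota_p]}_n$ that contribute have $[\iota_p]$ in one slot and words of degree $0$ in the others. We must show that their coefficients add up to $1$ for each slot. Applying $\dg-_0$ to the other slots turns $\dg-_n$ into a natural dg endofunctor $\psi$ of $\sfE$ that fixes each $[g]$. By induction on $p$, the element $\psi[\iota_p]-[\iota_p]$ is a cycle. But $\sfE(0,p)$ is spanned in degree $p-1$ by $[\iota_p]$, which is not a cycle. So $\psi[\iota_p]=[\iota_p]$, as required.

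Now put $\omega=\omega(\an{\iota_p}\ot x)$. It has weight at least $p$, and the only generators of weight at least $p$ are the $x'_{\iota_p}$. So a monomial of $\omega$ can contribute to $\theta(\omega)$ only if it contains one vertex $v$ decorated by some $x'_{\iota_p}$ and has all other generators of weight $0$. Call such monomials \emph{linear}.

Forgetting the labels of a linear monomial gives a decorated graph $\Gamma$ with a marked vertex $v$. The vertices that can be reached from $v$ are labeled $0$. The remaining ones can be moved to the object $p$, starting from the inputs, without changing the value of $\theta$, because the maps in $T$ are algebra morphisms. Hence $\theta$ takes the value $\theta_\sigma(\Gamma,v)$ on this monomial. It remains to find the sum of the marked graphs $(\Gamma,v)$.

For a vertex $v$ of $G$ and $z\in C(L(G))$, let $c_v(z)$ be the coefficient of $\iota_p$ in the image of $z$ under the functor $L(G)\to[p]$ given by $\lambda\mapsto\lambda(v)$. Define a map $\ell$ from $\sfM\an{[p]}$ to the span of marked decorated graphs by
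\[
\ell(z\ot\Gamma)=\sum_vc_v(z)\,(\Gamma,v).
\]
It vanishes in weights other than $p$. It also vanishes on the image of $d\ot1$, since $C_{p+1}([p])=0$. We apply $\ell$ to the four terms of \eqref{eq:two} with $\kappa=\an{\iota_p}$.
\begin{itemize}
\item By \eqref{eq:weights}, only the monomials of $\omega$ of weight $p$, and only the terms of $\varphi$ that do not involve $h$, contribute to $\ell\varphi\omega$. The projection of a shuffle product to one factor is zero unless the other factors have dimension $0$. So $\ell\varphi\omega$ is the sum of the marked graphs of the linear monomials.
\item We have $\ell\,\pa h(\an{\iota_p}\ot x)=0$, since $h(\an{\iota_p}\ot x)$ has weight at least $p+1$ and $1\ot\pa$ preserves the weight.
\item We have $\ell\,h(d\an{\iota_p}\ot x)=0$. Indeed, by naturality, in each term all vertex labels lie in a proper face of $[p]$.
\item Finally, $\ell\chi(\an{\iota_p}\ot\Gamma)=\sum_v(\Gamma,v)$ for every $\Gamma$.
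\end{itemize}
The sum of the marked graphs is therefore $(-1)^p$ times $\pa x$ with one vertex marked in all possible ways. This proves \eqref{eq:lin2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_a$ denote the additional generators of $\sfR^+$ over the object $a$. The generators of $\sfR^+$ are then the $x_\sigma$ and $u_\sigma$ for all nondegenerate simplices $\sigma$. So $\theta\mapsto(\theta_\sigma)$ identifies $\Der(\sfR^+,\End_T)$ with $C^*_{GS}(T;T)$. We give the latter the $L_\infty$-structure of Section~\ref{sub:back}. Property (2) follows from Lemma~\ref{lem:natural}.

To prove (1), we evaluate $\theta\pa^+$ on generators. For $p=0$ we get \eqref{eq:GS} by definition. For $p\geq1$, call the sum of the first three terms of \eqref{eq:GS} its simplicial part.

On $u$, the last term of \eqref{eq:GS} vanishes because $\beta(u)=0$. For $p=1$, the simplicial part is the value of $\theta$ on $\pa^+u_\sigma=[g_1]u_{a_1}-u_{a_0}[g_1]$. For $p\geq2$, the terms of $\pa^+u_\sigma$ containing some $u_a$ do not contribute, and \eqref{eq:cobar} gives the simplicial part.

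For $x\in X$, the terms of $\pa^+x_\sigma$ containing some $u_a$ do not contribute either, since $\beta(x_\sigma)=0$ and $\beta(u_a)=0$. There remain three contributions from \eqref{eq:diff}.
\begin{itemize}
\item Applying $\theta$ to a copy of $x$ in the principal part $x_{d\an\sigma}$ gives the simplicial part, because $d\an\sigma$ maps to the bar differential in $\overline K=B$.
\item Applying $\theta$ to the factors from $\sfE$ in the principal part gives a nonzero value only in its first two terms. By \eqref{eq:lin1} and $[\sigma]=(-1)^pu_\sigma$, this value is $(-1)^p\,\widehat{\theta_\sigma}(u\cdot x-(-1)^{|x|}x\cdot u)$.
\item The tail gives $(-1)^p\,\widehat{\theta_\sigma}(\pa x)$, by \eqref{eq:lin2}.
\end{itemize}
Their sum is $(\delta_{GS}\theta)_\sigma(x)$.

Under the hypotheses of (3), $\End_T\ot A$ is concentrated in degree $0$. A solution of the master equation is thus a morphism $H_0(\sfR)\to\End_T\ot A$ that reduces to $\beta$. By Theorem~\ref{thm:model} and \eqref{eq:H0}, $H_0(\sfR)=\sfP_\calD$, so the solutions are the deformations of $T$. There are no cochains of negative degree, and a cochain $\tau\in C^0_{GS}(T;T)\ot\mathfrak m$ is a family of color-preserving linear endomorphisms of the $T(a)$ with coefficients in $\mathfrak m$. By the formula for $\pa^+$, the gauge vector field of $\tau$ at a structure $\gamma$ is $\tau\cdot\gamma-\gamma\cdot\tau$. Its flow is conjugation by $\exp\tau$. Every linear automorphism that reduces to the identity has this form, which proves (3).
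\end{proof}

\section{Diagrams of bialgebras}
\label{sec:bialg}

Let $\sfP$ be concentrated in degree $0$, and let $X$ be non-negatively graded. By Theorem~\ref{thm:model} and \eqref{eq:H0}, $\sfR$ resolves $\sfP_\calD$ if and only if $\sfM\an\calD$ has no homology in positive degrees. In this section we verify this condition for a class of PROPs that are not operads. We use the $\frac12$PROP technique of Kontsevich and Markl--Voronov \cite{MV}.

Assume that $X(m,n)=0$ unless $m,n\geq1$ and $m+n\geq3$. An internal edge is a \emph{$\frac12$-edge} if it is the only output of its source or the only input of its target. A \emph{$\frac12$-graph} is a tree with at least one vertex, all of whose internal edges are $\frac12$-edges. The decorated $\frac12$-graphs span the free $\frac12$PROP $\mathsf s$ on $X$.

\begin{proposition}\label{prop:half}
Suppose that $\pa=\pa_0+\pa'$ is a sum of two derivations such that:
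\begin{enumerate}
\item $\pa_0X\subseteq\mathsf s$;
\item there is a function $w$ from graphs to non-negative integers that $\pa_0$ preserves and $\pa'$ lowers;
\item $H(\mathsf s,\pa_0)$ is concentrated in degree $0$ and in the biarities $(1,n)$ and $(m,1)$.
\end{enumerate}
Then $\sfR\to\sfP_\calD$ is a quasi-isomorphism for every small category $\calD$.
\end{proposition}

\begin{corollary}\label{cor:bialg}
Let $\sfP$ be the PROP of associative bialgebras (without unit and counit) or of Lie bialgebras, with the minimal model of \cite{Mar06,MV}. Then $\sfR$ is a resolution of $\sfP_\calD$ for every $\calD$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{prop:half}]
By (2) and Lemma~\ref{lem:filt}, it suffices to show that $\sfM\an\calD$ has no homology in positive degrees when $\pa=\pa_0$.

Let $e\colon v\to v'$ be the only output of $v$. Then $G/e$ has no directed cycles. Since $v$ has at least two inputs, any other edge is a $\frac12$-edge of $G/e$ if and only if it is one of $G$. Moving the label of $v$ along $e$ retracts $L(G)$ onto the image of $L(G/e)$, with a natural transformation from the identity. So $L(G/e)\to L(G)$ is a homotopy equivalence. The case in which $e$ is the only input of $v'$ is symmetric.

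It follows that every graph $G$ arises in a unique way by substituting $\frac12$-graphs into a graph $\overline G$ without $\frac12$-edges, and that $L(\overline G)\to L(G)$ is a homotopy equivalence. Filtering by the inner degree, we see that substitution gives a quasi-isomorphism
\[
\bigoplus_{\overline G}\bigl(C(L(\overline G))\ot\mathsf s(\overline G)\bigr)_{\Aut\overline G}\longrightarrow\sfM\an\calD .
\]

By (3) and the K\"unneth formula, only those $\overline G$ contribute in which every vertex has a single output or a single input. That output or input is a leg, as $\overline G$ has no $\frac12$-edges. Move the vertices of the first kind forward along these legs, and then those of the second kind backward. This deforms $L(\overline G)$ onto a discrete category. Hence the homology is concentrated in degree $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bialg}]
We use the following results of \cite{Mar06,MV}. In both cases the minimal model has differential $\pa_0+\pa'$, where $(\mathsf s,\pa_0)$ resolves the $\frac12$PROP obtained by replacing the compatibility axiom with $\Delta\mu=0$. That $\frac12$PROP vanishes in the biarities $(m,n)$ with $m,n\geq2$. This gives (1) and (3). The derivation $\pa_0$ preserves the genus and the number of directed paths from inputs to outputs.

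For Lie bialgebras, $\pa'$ splits a vertex into two vertices joined by an edge that is not a $\frac12$-edge. This lowers the number of paths, which we take as $w$.

For associative bialgebras, $\pa'$ preserves the number of paths and raises the genus. Only finitely many graphs have a given biarity and a given number $N$ of paths. Indeed, every edge lies on a path, and each path has fewer than $N$ vertices, because another path branches off or joins at each of them. Let $w(G)$ be the largest genus among the graphs with the same biarity and number of paths as $G$, minus the genus of $G$. Then (2) holds.
\end{proof}

\section{Two counterexamples}
\label{sec:counter}

In this section we show that Corollary~\ref{cor:markl} can be strengthened neither by replacing (D) with (M) nor by replacing operads with PROPs.

\subsection{The original condition on the tail}
As in \cite{Mar02,Dou2}, assume that $Q_0$ has a basis of elements $f$ that map to morphisms of $\calD$ and satisfy $\dg f_n=f^{\ot n}$. If $\pa Q_1=0$, then $\calD$ is the free category on this basis. So the following theorem applies to every such resolution of a category that is not free, for instance a commutative square or a pair of inverse isomorphisms.

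\begin{theorem}\label{thm:lie}
Let $\sfM$ be the minimal model of the Lie operad, and suppose that $\pa Q_1\neq0$. For no choice of diagonals is there a differential on $\sfR$ that satisfies Theorem~\ref{thm:model}\textup{(1)} and has the form \eqref{eq:diff} with tails satisfying \textup{(M)}.
\end{theorem}

The obstruction is the classical one to commutative cochains on an interval. Its relevance to Markl's homotopies of morphisms is visible in \cite{DP}.

\begin{proof}
Let $\mu$ and $\nu$ be the generators of $\sfM$ of arities $2$ and $3$. Then $\pa\nu$ is the Jacobiator, the sum of the three trees that form a basis of $\sfF(\mu)(3)$. Suppose that the differential exists, and put $\Delta=\dg-_2$. By (M), the $\mu_f$ have no tails.

Define a $V$-colored dg operad $\sfS$ by
\[
\sfS(b;a_1,\dots,a_n)=\sfF(\mu)(n)\ot\sfE(b,a_1)\ot\cdots\ot\sfE(b,a_n),
\]
with composition determined by the rule $e\mu=\mu\,\Delta e$. This is well defined because $\Delta$ is a cocommutative dg functor. Let $\sfR'\subseteq\sfR$ be the dg suboperad generated by $Q$, the $\mu_a$ and the $\mu_f$. There is a dg morphism $\pi\colon\sfR'\to\sfS$ that is the identity on $Q$, sends $\mu_a$ to $\mu$, and kills the $\mu_f$.

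By (M), the tails of the $\nu_f$ lie in $\sfR'$ and are killed by $\pi$. Applying $\pi$ to \eqref{eq:one} with $\kappa=\an f$ and $x=\nu$ gives
\[
f\,\pa\nu=\pa\nu\,\dg f_3\qquad\text{in }\sfS.
\]
Comparing the coefficients of $\mu(\mu\ot1)$, we get $(\Delta\ot1)\Delta f=\dg f_3$. Both sides are multiplicative, so this holds on all of $\sfE$. As $\dg-_3$ is symmetric and $\Delta$ is cocommutative, $\Delta$ is coassociative.

The dual of $\sfE(b,a)$ is therefore a commutative associative dg algebra. Choose $r\in Q_1$, going from $a$ to $b$, with $\pa r\neq0$, and let $w$ be a word in the basis of $Q_0$ that occurs in $\pa r$. Let $\eta$ be the functional that takes the coefficient of $w$. Every word $w'$ of degree $0$ satisfies $\Delta w'=w'\ot w'$, so $\eta^2=\eta$. Then $d\eta=2\eta\,d\eta$. Multiplying by $\eta$ gives $\eta\,d\eta=0$, and hence $d\eta=0$. This contradicts $\eta(\pa r)\neq0$.
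\end{proof}

\subsection{A single morphism of algebras over a PROP}
Let $\calD=(\mathtt B\xrightarrow{f}\mathtt W)$ and $\sfE=\bk\calD$. Here each $L(G)$ is empty or contractible, so $\sfR\to\sfM_\calD$ is a quasi-isomorphism. When $\sfM$ is the cobar construction of a conilpotent coproperad, a resolution of $\sfM_\calD$ with these generators was given explicitly by Hoffbeck, Leray and Vallette \cite[Section 1.2]{HLV}. However, $\sfM_\calD\to\sfP_\calD$ need not be a quasi-isomorphism.

\begin{theorem}\label{thm:prop}
There is a colored PROP $\sfP$, concentrated in degree $0$ and with a finitely generated minimal model, such that for this $\calD$ every differential on the graded PROP $\sfR$ has $H_1(\sfR)\neq0$.
\end{theorem}

\begin{proof}
Take six colors $c_1,\dots,c_6$. Let $\sfP$ have the generators
\[
\alpha\colon c_1\to c_2\ot c_3,\qquad\gamma\colon c_3\to c_4,\qquad\mu\colon c_4\ot c_5\to c_6
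\]
and the relations $(1\ot\gamma)\alpha=0$ and $\mu(\gamma\ot1)=0$. Let $\sfM$ have, in addition, generators $y,y'$ of degree $1$ and $z$ of degree $2$, with
\[
\pa y=(1\ot\gamma)\alpha,\qquad\pa y'=\mu(\gamma\ot1),\qquad\pa z=(1\ot\mu)(y\ot1)-(1\ot y')(\alpha\ot1).
\]
The connected graphs other than the identities, $\alpha$, $\gamma$ and $\mu$ span three acyclic complexes. Two of them are spanned by $y,\pa y$ and by $y',\pa y'$. The third is spanned by $z$, the two terms of $\pa z$, and the composite of $\alpha$, $\gamma$ and $\mu$. By the K\"unneth formula, $\sfM$ is a minimal model of $\sfP$.

Consider the component of $\sfR$ with inputs $(c_1,\mathtt B),(c_5,\mathtt W)$ and outputs $(c_2,\mathtt B),(c_6,\mathtt W)$. Only the four graphs of the third complex can occur. The vertex that carries $c_2$ must lie over $\mathtt B$, and the vertex that carries $c_5$ must lie over $\mathtt W$. So $z$ does not occur, and each term of $\pa z$ gives one monomial of degree $1$. The last graph gives three monomials, with $\gamma_{\mathtt B}$, $\gamma_{\mathtt W}$ or $\gamma_f$ in the middle, of degrees $0$, $0$ and $1$.

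This component has dimension $2$ in degree $0$, dimension $3$ in degree $1$, and is zero otherwise. Hence $H_1\neq0$.
\end{proof}

\end{document}
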